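\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{An elementary proof of the Flenner--Zaidenberg theorem on rational
cuspidal curves of type $(d,\,d-3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flenner and Zaidenberg determined the rational cuspidal plane curves of degree
$d$ and maximal multiplicity $d-3$ that have three or more cusps. We give a
short proof of their theorem, using only Puiseux expansions and the Hurwitz
formula. Counting the poles of one logarithmic derivative leads to an explicit
parameterization, which gives classification, existence and uniqueness together.
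\end{abstract}

\section*{Introduction}

An irreducible curve $C\subset\p^2$ over $\C$ is {\it rational cuspidal} if its
normalization is a bijection $\p^1\to C$. Its singular points are then called
{\it cusps}. The curve has {\it type $(d,\,m)$} if its degree is $d$ and the
largest multiplicity of a cusp is $m$.

The {\it type of a cusp} is the sequence of its multiplicities under successive
blow ups, with the final $1$'s omitted and with $n_k$ standing for $k$ entries
equal to $n$. For example, if two local coordinates of the surface vanish along
a branch to the orders $n\ge2$ and $kn+1$, then the branch has type $(n_k)$,
because each of $k$ blow ups lowers the second order by $n$.

Flenner and Zaidenberg found the curves with three or more cusps of type
$(d,\,d-2)$ in \cite{FZ1}, and those of type $(d,\,d-3)$ in \cite{FZ2}. For
curves with fewer cusps see \cite{Fe,ST}. Palka and Pe{\l}ka \cite{PP} later
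classified the rational cuspidal curves that satisfy the Negativity Conjecture,
by means of the logarithmic minimal model program. Our purpose is to give an
elementary proof of the main result of \cite{FZ2}.

\head{Theorem} (Flenner--Zaidenberg).
{\it (a) If a rational cuspidal plane curve of type $(d,\,d-3)$, $d\ge6$, has
three or more cusps, then $d=2k+3$ for some $k\ge2$, there are exactly three
cusps, and their types are $(2k,\,2_k)$, $(3_k)$ and $(2)$.

\smallskip\noindent
(b) For every $k\ge1$ some rational cuspidal plane curve $C_k$ of degree $2k+3$
has exactly these three cusps.

\smallskip\noindent
(c) Any two curves as in (b) with the same $k$ are projectively equivalent, and
$C_k$ can be defined over $\Q$.}

\bigskip

The proof produces the following model. Put $x=t^2(t-3)$. This function is a
local coordinate at $t=3$, so near that point $(t-2)^2$ is a power series in
$x$, namely $1+\frac29x-\frac1{243}x^2+\cdots$. Let $p_k(x)$ be the sum of its
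terms of degree less than $k$. From now on, $C_k$ denotes the closure in $\p^2$
of the affine curve
\begin{equation}\label{model}
x=t^2(t-3),\qquad y=\frac{(t-2)^2-p_k(x)}{x^k}.
\end{equation}

\head{Remarks.} (1) The proof of (a) in \cite{FZ2} rests on an inequality from
the deformation theory of open surfaces. That inequality requires a vanishing
theorem and an Euler characteristic formula for the logarithmic tangent sheaf,
as well as theorems of Wakabayashi and Iitaka. It is applied to fourteen
numerical cases, obtained with the help of the Lin--Zaidenberg theorem. Parts
(b) and (c) are then proved by inductions with Cremona transformations, and
again by solving a linear system. Here the inequality comes from the fact that
a rational function has as many zeros as poles (Lemma 1.1). No list of possible
cusps is needed, and since the argument ends with the formula (\ref{model}),
uniqueness needs no separate proof.

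\smallskip
(2) Several ideas are borrowed. Projection from the cusp of multiplicity $d-3$,
combined with the Hurwitz formula, is already used in \cite{FZ2}, and
(\ref{model}) is a closed form of the inductive construction given there.
Lemma 1.1 adapts the logarithmic derivative proof of the Mason--Stothers $abc$
theorem \cite{Ma,St}. The ratio to which we apply it is the one that defines the
$j$-invariant of a trigonal curve, and the substitution in Lemma 1.2 is the
passage to the simplified Weierstrass model of that curve. Degtyarev
\cite[Sections 2, 3]{De} uses both notions to study plane curves with a point of
multiplicity $d-3$. For multiplicity $d-2$ the analogous substitution is used in
\cite{SST}. No result of these papers is assumed below.

\bigskip

The formula (\ref{model}) also gives the corollary of \cite{FZ2}, which Koras
and Palka \cite{KP} have since extended to all rational cuspidal plane curves.

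\head{Corollary.} {\it Each curve in the theorem is mapped onto a line by some
Cremona transformation.}

\section{Proofs}

Let $C$ be a rational cuspidal plane curve of degree $m+3$, with a cusp $Q$ of
multiplicity $m\ge2$ and at least two other cusps. We identify points of $C$
with their parameters $t\in\p^1$, and write $q$ for the parameter of $Q$. Choose
coordinates $(X:Y:Z)$ with $Q=(0:1:0)$. The normalization then has the form
$(L^mA:F:L^mB)$, where $L$ is a linear form vanishing at $q$, $F(q)\neq0$, and
$A$, $B$ are coprime cubic forms. Put
\[
x=\frac XZ=\frac AB,\qquad y=\frac YZ=\frac F{L^mB}.
\]
Thus the projection $x:\p^1\to\p^1$ from $Q$ has degree $3$. By changing
coordinates we can apply any M\"obius transformations to $t$ and to $x$. We can
also replace $y$ by $cy+c'x+c''$ with $c\ne0$.

Over a point $a\in\p^1$ we use the affine coordinates
\[
(\xi,w)=(x-a,\;y)\quad\text{if }a\in\C,\qquad
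(\xi,w)=(1/x,\;y/x)\quad\text{if }a=\infty .
\]
If $q$ lies in the fibre $x^{-1}(a)$, then $w$ has a pole of order $m$ at $q$.
At the other points of the fibre $w$ is holomorphic, and it takes distinct
values at distinct points, because the normalization is injective. If such a
point is a cusp, then $d\xi$ and $dw$ both vanish there. In particular,
{\it every cusp other than $Q$ is a ramification point of $x$.}

Let $e$ be the ramification index of $x$ at $q$. Let $S\subset\p^1$ consist of
$x(q)$ and the critical values of $x$, and put $s=\#S$.

Near $a$, the three branches $w_1,w_2,w_3$ of $w$ are distinct Puiseux series in
$\xi$. With the normalization $\ord_a\xi=1$, set
\[
u_a=\min_{i\ne j}\,\ord_a(w_i-w_j)\in\Q .
\]
If the fibre over $a$ has more than one point, then
\begin{equation}\label{u}
u_a=0\quad\text{for }a\ne x(q),\qquad u_a=-m/e\quad\text{for }a=x(q).
\end{equation}
Indeed, in the first case all branches are bounded and two of them have
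different limits. In the second case $e$ branches have order $-m/e$, and the
other $3-e\ge1$ are bounded.

\head{Lemma 1.1.} {\it We have
$\displaystyle\sum_{a\in\p^1}\lfloor u_a\rfloor\ge3-s$.}

\step{Proof.} Let $y_1,y_2,y_3$ be the branches of $y$ as a function of $x$, and
consider
\[
\eta=\frac1{y_2-y_3}\,\frac d{dx}\log\frac{y_1-y_2}{y_1-y_3}
=\sum_{i=1}^3\frac{dy_i/dx}{\prod_{j\ne i}(y_i-y_j)} .
\]
The second expression does not depend on the numbering of the branches. Hence
$\eta$ is a rational function of $x$.

To see that $\eta\ne0$, it suffices to find a point $a$ where the three
differences $w_i-w_j$ do not all have the same order. If $e=1$, take $a=x(q)$:
there exactly one difference is bounded. If $e\ge2$, then $x$ has at least three
ramification points. By the Hurwitz formula the total ramification is $4$, so
some ramification point $r\ne q$ has index $2$. Its fibre does not contain $q$,
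as $2+e>3$. So at $a=x(r)$ exactly one difference tends to zero.

For each $a\in\p^1$ form the same expression in the coordinates $(\xi,w)$:
\[
\eta_a=\frac1{w_2-w_3}\,\frac d{d\xi}\log\frac{w_1-w_2}{w_1-w_3}.
\]
Then $\eta_a=\eta$ for $a\in\C$, and $\eta_\infty=-x^3\eta$. Therefore
$\sum_a\ord_a\eta_a=-3$.

For $a\notin S$ the differences are holomorphic and nonzero at $a$, so $u_a=0$
and $\ord_a\eta_a\ge0$. For $a\in S$, number the branches so that
$\ord_a(w_2-w_3)=u_a$. A logarithmic derivative has order at least $-1$, whence
$\ord_a\eta_a\ge-u_a-1$. Since $\ord_a\eta_a$ is an integer, it is at least
$-\lfloor u_a\rfloor-1$. Summing over $a$ gives
$-3\ge-\sum_a\lfloor u_a\rfloor-s$. \qed

\head{Lemma 1.2.} {\it Suppose that $x$ is a polynomial in $t$. Define
$h,\sigma\in\C(x)$ and $z\in\C(t)$ by
\[
h=\prod_{a\in\C}(x-a)^{-\lfloor u_a\rfloor},\qquad
\sigma=\frac{y_1+y_2+y_3}3,\qquad z=h\cdot(y-\sigma).
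\]
Then $z$ is a nonzero polynomial in $t$, whose degree $n$ is not divisible by
$3$ and satisfies $n\le3s-7$.}

\step{Proof.} The branches of $z$ are
\[
z_i=\tfrac13\,h\cdot\bigl((y_i-y_j)+(y_i-y_l)\bigr),\qquad
\{i,j,l\}=\{1,2,3\}.
\]
They are distinct, and they have order at least $u_a-\lfloor u_a\rfloor\ge0$ at
every $a\in\C$. So $z$ is a nonzero polynomial in $t$. At infinity, Lemma 1.1
gives
\[
1-\frac n3=\ord_\infty\frac{z_i}x\ \ge\
\sum_{a\in\C}\lfloor u_a\rfloor+u_\infty\ \ge\ 3-s,
\]
that is, $n\le3s-6$. If $3$ divided $n$, the three branches would have the same
leading term $cx^{n/3}$ at infinity. This is impossible, because
$z_1+z_2+z_3=0$. \qed

\bigskip

We now determine $C$. The quintic is included in the next statement in order to
cover $k=1$ in part (c) of the theorem.

\head{Proposition 1.1.} {\it Suppose that $m\ge3$, or that $C$ is a quintic with
cusps of types $(2,\,2)$, $(3)$, $(2)$, the first of which is $Q$. Then $C$ is
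projectively equivalent to $C_k$ for some $k\ge1$.}

\step{Proof. Step 1: $x$ has a point of ramification index $3$.} For the quintic
the cusp of multiplicity $3$ is such a point. Let $m\ge3$, and suppose that
there is none. Then $x$ has four ramification points, all of index $2$. So
$e\le2$ and $s\le6-e$. By (\ref{u}) and Lemma 1.1 we get $m/e\le s-3\le3-e$.
Hence $m\le e(3-e)=2$, a contradiction.

We move this point and its image to infinity. After affine changes of $t$ and
$x$ we then have
\[
x=t^3-3\rho^2t,\qquad S=\{\infty,\;x(\rho),\;x(-\rho),\;x(q)\}
\]
for some $\rho\in\C$. In particular $s\le4$. The cusps other than $Q$ are among
$\infty,\rho,-\rho$, so we may assume that $\rho$ is one of them.

\step{Step 2: $e\ge2$.} The tangent line at $Q$ meets $C$ there with
multiplicity $m+e$. For a cusp of type $(2,\,2)$ this number is at least $4$,
which settles the case of the quintic.

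Let $m\ge3$, and suppose that $e=1$, so that $q\neq\infty$. Lemma 1.2 gives
$n\in\{1,2,4,5\}$, and we can write
\[
z=c_0+c_1t+c_2t^2+x\,(c_3+c_4t+c_5t^2).
\]
The polynomial
\[
G(t)=c_1-c_2t+(t^3-3\rho^2t)(c_4-c_5t)
\]
is nonzero, of degree $n-1\le4$. The three points of a general fibre of $x$
satisfy $t_1+t_2=-t_3$, and therefore
\begin{equation}\label{G}
G(t_3)=\frac{z(t_1)-z(t_2)}{t_1-t_2}
=h\bigl(x(t_3)\bigr)\,\frac{y(t_1)-y(t_2)}{t_1-t_2}.
\end{equation}

Let $t_3\to q$. As $e=1$, the points $t_1,t_2$ stay away from $q$, the only
finite pole of $y$. So the last quotient in (\ref{G}) stays bounded. By
(\ref{u}), $h$ vanishes to order $m$ at $x(q)$. Hence $(t-q)^m$ divides $G$, and
$n\ge m+1\ge4$. Lemma 1.2 now forces $s=4$; in particular, $\rho\ne0$ and
$x(\rho)\ne x(q)$.

Next let $t_1,t_2\to\rho$, so that $t_3\to-2\rho\ne q$. By (\ref{u}), $h$ is
finite at $x(\rho)$. Also $y'(\rho)=0$, since $\rho$ is a cusp. Thus (\ref{G})
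gives $G(-2\rho)=0$. It follows that $c_5\ne0$ and
\[
G=-c_5\,(t-q)^3(t+2\rho).
\]
Comparing the coefficients of $t^2$, we find $-3\rho^2=3q^2-6q\rho$. This means
$q=\rho$, a contradiction.

\step{Step 3: the parameterization.} By Step 2, all cusps are ramification
points of $x$. So $\rho\ne0$, the cusps are exactly $\infty,\rho,-\rho$, and
they lie in three different fibres. Thus $s=3$. By Lemma 1.2, $z$ has degree $1$
or $2$.

Let $r\ne q$ be a finite cusp. Then $\sigma$ is holomorphic at $x(r)$, and so is
$h$, by (\ref{u}). From $x'(r)=y'(r)=0$ we get $z'(r)=0$. Since $z'$ has at most
one zero, one of the two finite cusps must be $q$. In particular $e=2$.

Make affine changes of $t$ and $x$ so that $q=0$, the other finite cusp is
$r=2$, and $x=t^2(t-3)$. The preceding argument applies in these coordinates
too, and shows that $z=c(t-2)^2+c'$ with $c\ne0$. We rescale $y$ to make $c=1$.
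By (\ref{u}) we have $h=x^k$, where $k=\lceil m/2\rceil$. So the definition of
$z$ becomes
\begin{equation}\label{end}
x^ky=(t-2)^2-p(x)\qquad\text{with }p\in\C(x).
\end{equation}
The only finite pole of $y$ is $t=0$, of order $m\le2k$, and $y/x$ is finite at
$t=\infty$. Hence the left side of (\ref{end}) is a polynomial in $t$ of degree
at most $3k+3$, and so $p$ is a polynomial of degree at most $k+1$. Adding a
linear function of $x$ to $y$, we achieve $\deg p<k$. Finally, the left side
vanishes to order at least $k$ at $t=3$. Therefore $p=p_k$, and we have reached
(\ref{model}). \qed

\bigskip

It remains to read off the singularities of the curves (\ref{model}).

\head{Proposition 1.2.} {\it Let $k\ge1$.

\smallskip\noindent
(a) $C_k$ is a rational cuspidal curve of degree $2k+3$. Its cusps are at
$t=0,\,\infty,\,2$, and have the types $(2k,\,2_k)$, $(3_k)$, $(2)$,
respectively.

\smallskip\noindent
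(b) $C_k$ is defined over $\Q$.

\smallskip\noindent
(c) Some Cremona transformation maps $C_k$ onto a line.}

\step{Proof.} (a) By the choice of $p_k$, the function $y$ in (\ref{model}) is
holomorphic at $t=3$. It vanishes at $t=\infty$, since its numerator has degree
less than $3k$ in $t$. As $p_k(0)=1$, near $t=0$ we have
\begin{equation}\label{zero}
x^ky=3-4t+O(t^2).
\end{equation}
So the only pole of $y$ is $t=0$, of order $2k$. Thus $C_k$ is parameterized by
the polynomials $(t^{2k}x:t^{2k}y:t^{2k})$, which have no common zero and have
maximal degree $2k+3$.

The automorphism $(x,y)\mapsto(x,\;x^ky+p_k(x))$ of $\C^*\times\C$ transforms
the part $t\ne0,3,\infty$ of this parameterization into
\begin{equation}\label{cubic}
\bigl(t^2(t-3),\;(t-2)^2\bigr)=(\tau^3+3\tau^2-4,\;\tau^2),\qquad\tau=t-2.
\end{equation}
Up to an affine map this is the cuspidal cubic $(\tau^3,\tau^2)$. Hence this
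part is injective, and its only singularity is a cusp of type $(2)$ at $t=2$.
The parameters $0,3,\infty$ go to the points $(0:1:0)$, $(0:y(3):1)$,
$(1:0:0)$, which are distinct and lie outside $\C^*\times\C$. So the whole
parameterization is injective, and $C_k$ is rational cuspidal of degree $2k+3$.
It is smooth at $t=3$, because $x'(3)\ne0$.

At $(1:0:0)$ the functions $1/x$ and $y/x$ are local coordinates of the plane.
We add to the second one $p_k(x)/x^{k+1}$, which is a polynomial in the first.
On the curve the resulting coordinates are $1/x$ and $(t-2)^2/x^{k+1}$. Their
orders at $t=\infty$ are $3$ and $3k+1$, so this cusp has type $(3_k)$.

At $(0:1:0)$ the local coordinates $1/y$ and $x/y$ have the orders $2k$ and
$2k+2$ in $t$, so the multiplicity is $2k$. After one blow up, $x$ and $1/y$ are
local coordinates, and hence so are $x$ and $1/y-x^k/3$. By (\ref{zero}) their
orders are $2$ and $2k+1$. So this cusp has type $(2k,\,2_k)$.

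(b) The local inverse of $x=t^2(t-3)$ at $t=3$ has rational Taylor coefficients.
Hence $p_k$, and with it the parameterization, has rational coefficients.

(c) We have already mapped $C_k$ onto the cubic $(\tau^3,\tau^2)$ by a Cremona
transformation. The birational map $(x,y)\mapsto(x/y,\;y-x^2/y^2)$ sends this
cubic onto the line $y=0$. \qed

\step{Proof of the theorem and the corollary.} A curve as in part (a) of the
theorem has a cusp of multiplicity $m=d-3\ge3$. By Proposition 1.1 it is
projectively equivalent to some $C_k$. Proposition 1.2(a) gives its degree and
its cusps, and $d\ge6$ gives $k\ge2$. Part (b) is Proposition 1.2(a).

Any curve as in (b) satisfies the hypothesis of Proposition 1.1 with $m=2k$. So
it is projectively equivalent to one of the curves (\ref{model}), and by
comparing degrees this curve is $C_k$. Together with Proposition 1.2(b), this
proves (c). The corollary follows from Proposition 1.2(c). \qed

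\head{Remarks.} (1) Write $f_k(t)$ for the function $y$ in (\ref{model}). Then
$f_{k+1}=(f_k-f_k(3))/x$, and
\[
f_1=\frac{t-1}{t^2},\qquad f_2=\frac{3-2t}{9t^4},\qquad
f_3=\frac{t^3+3t^2+9t-27}{243\,t^6}.
\]
This recursion expresses in coordinates the quadratic transformation of
\cite[Proposition 1.2]{FZ2}. Recursions of the same kind appear in the work of
Borodzik and \.Zo{\l}\c{a}dek on plane annuli \cite{BZ}.

\smallskip
(2) If $P\ne Q$ is a cusp of multiplicity $3$, then $\lfloor u_{x(P)}\rfloor$ is
the number $b$ of entries $3$ in its type. For $e=2$, Lemma 1.1 therefore reads
$b\ge\lceil(d-3)/2\rceil$. This is the inequality that deformation theory
provides in Cases (8) and (9) of \cite[Proposition 1.1]{FZ2}.

\end{document}
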